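# Local expansions of iterated paraproducts with arbitrary exponents and bracketings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul and Moench proved that left-nested iterated paraproducts of Hölder distributions form a model on a regularity structure, provided no sum of consecutive regularity exponents is an integer. We prove local expansions for all real exponents, all bracketings and all Besov spaces. Nothing is lost in their accuracy if the coefficients of top degree may depend on the scale. With scale-independent coefficients a power of a logarithm is lost, and we compute this power exactly in the spaces $B^\alpha_{\infty,q}$. This gives a necessary and sufficient condition for iterated paraproducts to form a model.

## 1 – Introduction

Fix a smooth radial function $\chi$ on $\mathbb R^d$, equal to $1$ for $|\xi|\le 3/4$ and to $0$ for $|\xi|\ge 4/3$. Set $S_j=\chi(2^{-j}D)$, $\Delta_0=S_1$, and $\Delta_j=S_{j+1}-S_j$ for $j\ge1$. The Besov space $B^\alpha_{p,q}$ has quasi-norm $\big\|(2^{j\alpha}\|\Delta_jf\|_{L^p})_j\big\|_{\ell^q}$, and $C^\alpha=B^\alpha_{\infty,\infty}$. The paraproduct is
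$$
\mathsf P(f,g)=\sum_{j\ge1}(S_{j-1}f)(\Delta_jg).
$$
Its $j$-th term has spectrum in $\{2^j/12\le|\xi|\le4\cdot2^j\}$, so the series converges in $\mathcal S'$ for all $f,g\in\mathcal S'$.

### 1.1 – Known expansions of iterated paraproducts

Write $\mathsf P(f_1,\dots,f_n)=\mathsf P(\mathsf P(f_1,\dots,f_{n-1}),f_n)$. For $f_a\in C^{\alpha_a}$, one wants to describe this distribution near each point up to an error of order $\alpha_1+\dots+\alpha_n$.

A result of this kind for $n=2$ appears in Bailleul & Bernicot's work [1]. Hoshino treated positive exponents with sum less than $1$, in Hölder spaces [8] and in Besov spaces [9]. In [10] he treated $n\le3$ and positive exponents with non-integer consecutive sums, and noted that his arguments adapt to Besov spaces. The most general result we know is Theorem 1 of Bailleul & Moench [3], which requires the following.

**Assumption (A) –** *None of the numbers $\alpha_a+\dots+\alpha_b$, $1\le a\le b\le n$, is an integer.*

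Under (A), and for $f_a$ in the closure of the smooth functions in $C^{\alpha_a}$, they show that the iterated paraproducts and their polynomially weighted versions form a model in Hairer's sense [7]. This complements the correspondence between paracontrolled calculus and regularity structures of Bailleul & Hoshino [2]. A regrouped version of their structure is used by Bruned & Moench in [5].

We remove Assumption (A), the closure condition, the restriction to left-nested brackets and the restriction to Hölder spaces. We also determine exactly what happens when (A) fails.

### 1.2 – Expansions indexed by binary trees

*1. The regularity structure.* Fix $n\ge1$ and any $\alpha\in\mathbb R^n$. Define *bare trees* and *trees* by three rules.

- The symbols $\Xi_1,\dots,\Xi_n$ are bare trees.
- If $\rho$ is a bare tree and $m\in\mathbb N^d$, then $X^m\rho$ is a tree, with $X^0\rho=\rho$.
- If $\tau,\sigma$ are trees, then $\mathcal P(\tau,\sigma)$ is a bare tree.

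A tree is thus a planar binary tree with a letter $a\in\{1,\dots,n\}$ at each leaf and a multi-index at each vertex. We keep only the trees whose number of leaves $n(\tau)$ is at most $n$. Together with the monomials $X^m$ they form a basis $\mathcal B$ of an $\mathbb R[X]$-module $T$. The degree $|\tau|$ is additive, with $|\Xi_a|=\alpha_a$ and $|X^m|=|m|$. We extend $\mathcal P$ bilinearly, within the limit of $n$ leaves, by
$$
\mathcal P(X^m,\sigma)=X^m\sigma\quad(\sigma\text{ a tree}),\qquad \mathcal P(\tau,X^m)=0\quad(\tau\in\mathcal B).\tag{1.1}
$$

Choose $h\in\mathbb R^d$ and, for each bare tree $\rho$, a polynomial $Q_\rho=\sum_{|k|\le|\rho|}Q_{\rho,k}X^k$. These data define a linear map $\Gamma$ on $T$ by $\Gamma\mathbf 1=\mathbf 1$ and
$$
\Gamma(X^mu)=(X+h)^m\Gamma u,\qquad \Gamma\Xi_a=\Xi_a+Q_{\Xi_a},\qquad \Gamma\mathcal P(\tau,\sigma)=\mathcal P(\Gamma\tau,\Gamma\sigma)+Q_{\mathcal P(\tau,\sigma)},\tag{1.2}
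$$
for $u\in T$ and trees $\tau,\sigma$. Let $\widehat G$ be the set of these maps, and $G$ the subset where $Q_{\rho,k}=0$ whenever $|k|=|\rho|$. Both are groups, and $(T,G)$ is a regularity structure (Section 2.1).

There are two kinds of *moves* on $\mathcal B$.

- A *lowering* decreases one multi-index.
- A *cut* $(\rho,k)$ takes the bare subtree $\rho$ at a vertex that is the root or a left child, replaces it by $X^k$ with $|k|\le|\rho|$, and simplifies by (1.1). The cut is *critical* if $|k|=|\rho|$.

*2. The expansions.* Given $f_1,\dots,f_n\in\mathcal S'$, define a linear map $\mathsf\Pi:T\to\mathcal S'$ by $\mathsf\Pi\mathbf 1=1$ and
$$
\mathsf\Pi\Xi_a=f_a,\qquad \mathsf\Pi(X^mu)(y)=y^m\,\mathsf\Pi u(y),\qquad \mathsf\Pi\mathcal P(\tau,\sigma)=\mathsf P(\mathsf\Pi\tau,\mathsf\Pi\sigma)
$$
for trees $\tau,\sigma$. Degrees take finitely many values modulo $1$, so we can fix $\delta>0$ such that
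$$
n\delta<\big||\tau|-\mu\big|\quad\text{for all }\tau\in\mathcal B\text{ and all integers }\mu\ne|\tau|.\tag{1.3}
$$
Fix also $M\ge0$, and define the maximal functions
$$
f_a^*(x,i)=\sup_{j\ge0}\ \sup_{y\in\mathbb R^d}\ 2^{j\alpha_a-\delta|j-i|}\,\frac{|\Delta_jf_a(y)|}{(1+2^j|y-x|)^M}\qquad(i\in\mathbb N).
$$
Let $\Omega$ be the set of points $x$ where they are all finite. It does not depend on $i$.

**1 – Theorem.** *Let $\alpha\in\mathbb R^n$ be arbitrary. There are explicit maps $F_{x,i}\in\widehat G$, for $x\in\Omega$ and $i\in\mathbb N$, with $F_{x,0}\in G$ and with the following properties. Set $\mathsf\Pi_{x,i}=\mathsf\Pi F_{x,i}$.*

*(a) For each $\tau\in\mathcal B$ there is an integer $N$ such that, for all $t\in\mathbb N$ and $\varphi\in\mathcal S$,*
$$
\big|\langle\mathsf\Pi_{x,i}\tau,\varphi_x^{2^{-t}}\rangle\big|\lesssim 2^{-t|\tau|}\,2^{n(\tau)\delta|t-i|}\,\|\varphi\|_N\prod_{a\in\tau}f_a^*(x,i).
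$$

*(b) If $x,y\in\Omega$, $|x-y|\le2^{-i}$ and $|i-i'|\le1$, then*
$$
\big|(F_{x,i}^{-1}F_{y,i'})_{\sigma\tau}\big|\lesssim2^{-i(|\tau|-|\sigma|)}\prod_{a\in\tau\setminus\sigma}\big(f_a^*(x,i)+f_a^*(y,i)\big).
$$

*(c) For all $i,i'$ and $\sigma\neq\tau$, the entry $(F_{x,i}^{-1}F_{x,i'})_{\sigma\tau}$ vanishes unless $\sigma$ is reached from $\tau$ by critical cuts. In particular, $F_{x,i}\tau$ does not depend on $i$ if $\tau$ has no critical cut.*

Taking $t=i$ in (a) shows that the remainder in the expansion
$$
\mathsf\Pi\tau=\sum_{\sigma\ne\tau}(F_{x,i}^{-1})_{\sigma\tau}\,\mathsf\Pi_{x,i}\sigma+\mathsf\Pi_{x,i}\tau
$$
has size $2^{-i|\tau|}$ at scale $2^{-i}$, whatever the exponents. For example, take $\tau=\mathcal P(\Xi_1,\mathcal P(\Xi_2,\Xi_3))$ and Hölder functions with positive exponents of sum less than $1$. The remainder is then the increment from $x$ of
$$
\mathsf P(f_1,\mathsf P(f_2,f_3))-f_1(x)\mathsf P(f_2,f_3)-f_2(x)\mathsf P(f_1,f_3)+f_1(x)f_2(x)f_3 .
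$$

Since the bounds are pointwise in $x$, they can be integrated.

**2 – Corollary.** *Let $f_a\in B^{\alpha_a}_{p_a,q_a}$ with $0<p_a,q_a\le\infty$, and take $M$ large. Then $\Omega$ has full measure, and*
$$
\Big\|2^{i|\tau|}\big\|\sup_{\|\varphi\|_N\le1}|\langle\mathsf\Pi_{x,i}\tau,\varphi_x^{2^{-i}}\rangle|\big\|_{L^p_x}\Big\|_{\ell^q_i}\lesssim\prod_{a\in\tau}\|f_a\|,
$$
$$
\Big\|2^{i(|\tau|-|\sigma|)}\sup_{|h|\le2^{-i}}\big\|(F_{x+h,i}^{-1}F_{x,i})_{\sigma\tau}\big\|_{L^p_x}\Big\|_{\ell^q_i}\lesssim\prod_{a\in\tau\setminus\sigma}\|f_a\|.
$$
*In each line $1/p=\sum1/p_a$ and $1/q=\sum1/q_a$, summed over the letters on the right. The first bound also holds for Triebel–Lizorkin data $f_a\in F^{\alpha_a}_{p_a,q_a}$ with $p_a<\infty$, with the $L^p$ and $\ell^q$ norms exchanged.*

### 1.3 – The exact loss at integer exponents

A model has scale-independent coefficients. We therefore set
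$$
F_x=F_{x,0},\qquad\mathsf\Pi_x=\mathsf\Pi F_x,\qquad\Gamma_{xy}=F_x^{-1}F_y .
$$
Fix $q_1,\dots,q_n\in[1,\infty]$. Give a critical cut $(\rho,k)$ the weight $\big(1-\sum_{a\in\rho}1/q_a\big)_+$, and give all other moves the weight $0$. Let $\kappa(\tau)$ be the largest total weight of a sequence of critical cuts starting from $\tau$. Define $\kappa^+(\tau)$ in the same way with arbitrary moves.

**3 – Theorem.** *(a) For $f_a\in B^{\alpha_a}_{\infty,q_a}$ one has, uniformly in $x,y$ and $\lambda$ with $\lambda,|x-y|\in(0,1]$,*
$$
|\langle\mathsf\Pi_x\tau,\varphi_x^\lambda\rangle|\lesssim\lambda^{|\tau|}\Big(\log\frac2\lambda\Big)^{\kappa(\tau)}\|\varphi\|_N\prod_{a\in\tau}\|f_a\|,
$$
$$
|(\Gamma_{xy})_{\sigma\tau}|\lesssim|x-y|^{|\tau|-|\sigma|}\Big(\log\frac2{|x-y|}\Big)^{\kappa^+(\tau)}\prod_{a\in\tau\setminus\sigma}\|f_a\|.
$$

*(b) The exponent $\kappa(\tau)$ is optimal for every tree $\tau$ with distinct letters. More precisely, there are $c>0$ and $\varphi\in C_c^\infty(B(0,1))$ such that, for every large $i$, some trigonometric polynomials $f_a$ of norm at most $1$ satisfy*
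$$
\big|\langle\mathsf\Pi_0\tau,\varphi_0^{2^{-i}}\rangle\big|\ge c\,2^{-i|\tau|}\,i^{\kappa(\tau)}.
$$

We do not claim that $\kappa^+$ is optimal.

Consider $\mathsf P(f_1,\dots,f_n)$ in Hölder spaces. A critical cut after the letter $c$ leaves a monomial of degree $\alpha_1+\dots+\alpha_c$ on the next leaf. That leaf alone can then be cut critically only if $\alpha_{c+1}\in\mathbb N$. So $\kappa$ is the largest size of a subset of $\{c:\alpha_1+\dots+\alpha_c\in\mathbb N\}$ containing no pair $\{c,c+1\}$ with $\alpha_{c+1}<0$. For instance:

| $\alpha$ | $(\frac12,1)$ | $(\frac12,\frac12)$ | $(1,-1)$ | $(1,1)$ | $(1,\frac12,-\frac32)$ |
|---|---|---|---|---|---|
| $\kappa$ | $0$ | $1$ | $1$ | $2$ | $2$ |

Call *comb* a tree whose letters read $a,a+1,\dots,b$ and whose right children are leaves with multi-index $0$. The combs and the monomials span a $G$-invariant space $T_{\rm comb}$. Section 2.2 identifies it with the model space of [3].

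**Condition (B) –** *One has $1/q_a+\dots+1/q_b\ge1$ whenever $a=b$ and $\alpha_a\in\mathbb N$, and whenever $a<b$ and $\alpha_a+\dots+\alpha_b\in\mathbb Z$.*

**4 – Theorem.** *(a) If (B) holds, then $(\mathsf\Pi_x,\Gamma_{xy})$ is a model on $T_{\rm comb}$ for all $f_a\in B^{\alpha_a}_{\infty,q_a}$, and it is locally Lipschitz in $(f_a)$. Under the hypotheses of [3], it is the model constructed there.*

*(b) If (B) fails, there are $f_a$ in the closure of the smooth functions in $B^{\alpha_a}_{\infty,q_a}$ for which no choice of the expansion coefficients, as in (2.2) below, gives a model.*

In Hölder spaces, (A) is therefore necessary, except that individual exponents may be negative integers. In the spaces $B^{\alpha_a}_{\infty,1}$ one gets a model for *every* $\alpha\in\mathbb R^n$.

Our proofs use neither the results of [3] nor its simplified paraproducts. They borrow several ideas from elsewhere. The recursion (1.2) and the recentering of dyadic blocks follow Hairer's treatment of integration operators [7, Sections 5 and 8]. Lemma 8 is a weighted form of Meyer's description [12] of Bony's two-microlocal spaces [4]. Deducing bounds on $\Gamma$ from bounds on $\mathsf\Pi$ is the three-point argument of [11]. Radius-dependent approximating polynomials go back to Campanato [6]. The function $f^*$ combines Peetre's maximal function [14] with Tao's frequency envelopes [13].

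***Organisation of the article.*** Section 2 contains the algebra. Theorem 1 and Corollary 2 are proved in Section 3, and Theorems 3 and 4 in Section 4. Section 5 applies these results to paracontrolled systems. The Appendix recalls the definitions we need from regularity structures.

***Notations.***

- We have $0\in\mathbb N$. The letters $k,\ell,m$ denote multi-indices.
- We set $\varphi_x^\lambda=\lambda^{-d}\varphi((\cdot-x)/\lambda)$ and $\|\varphi\|_N=\max_{|k|\le N}\sup_y(1+|y|)^N|\partial^k\varphi(y)|$.
- $\Gamma_{\sigma\tau}$ is the coefficient of $\sigma$ in $\Gamma\tau$, and $\overline u$ is the polynomial component of $u\in T$.
- "$a\in\tau$" runs over the letters of $\tau$ with multiplicity. When $\sigma$ is reached from $\tau$ by moves, "$a\in\tau\setminus\sigma$" runs over the letters removed. For all other $\sigma$, the entries $\Gamma_{\sigma\tau}$ vanish by Lemma 5.
- Implicit constants never depend on points, scales or the $f_a$.

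## 2 – The regularity structure of binary trees

We first describe the action of $\widehat G$ in terms of moves. We then compute the action of $G$ on combs.

### 2.1 – The structure group

**5 – Lemma.** *For $\Gamma\in\widehat G$ and $\tau\in\mathcal B$, the vector $\Gamma\tau-\tau$ is a finite sum of terms*
$$
C\,h^m\prod_eQ_{\rho_e,k_e}\;\sigma,
$$
*with constants $C$ independent of $\Gamma$. The $\rho_e$ are disjoint bare subtrees of $\tau$. The symbol $\sigma$ is reached from $\tau$ by a nonempty sequence of moves, made of the cuts $(\rho_e,k_e)$ and of lowerings of total amount $m$. In particular,*
$$
|\tau|-|\sigma|=|m|+\sum_e(|\rho_e|-|k_e|).
$$
*For a bare tree $\rho$ one has $\overline{\Gamma\rho}=Q_\rho$, and $\Gamma\rho-Q_\rho$ involves only the polynomials attached to strict subtrees.*

***Proof –*** We argue by induction using (1.2). The factor $(X+h)^m$ produces lowerings, and $Q_\rho$ produces the cuts at the root.

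In $\mathcal P(\Gamma\tau_1,\Gamma\tau_2)$, a term $\mathcal P(\sigma_1,\sigma_2)$ survives only if $\sigma_2$ is a tree. The moves from $\tau_2$ to $\sigma_2$ then include no root cut, so they are moves of $\mathcal P(\tau_1,\tau_2)$. We follow them by the moves from $\tau_1$ to $\sigma_1$, which are all allowed because $\tau_1$ is a left child.

The last assertion holds because $\mathcal P$ takes values in the span of the trees. ▷

**6 – Proposition.** *The sets $\widehat G$ and $G$ are groups, and $(T,G)$ is a regularity structure.*

***Proof –*** The span $T_{\le s}$ of the symbols of degree at most $s$ is finite dimensional, and it is invariant by Lemma 5. A move either removes leaves, or keeps them and decreases a multi-index. So each $\Gamma\in\widehat G$ is unipotent on $T_{\le s}$, hence invertible. If $\Gamma\in G$, then $\Gamma-\mathrm{Id}$ strictly lowers degrees.

We claim that, for $u\in T_{\le s}$ and $v\in T_{\le s'}$,
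$$
\Gamma\mathcal P(u,v)-\mathcal P(\Gamma u,\Gamma v)\ \text{ is a polynomial of degree}\le s+s',\tag{2.1}
$$
with strict inequality if $\Gamma\in G$. For two trees this is (1.2). If $v$ is a monomial, both terms vanish. If $u=X^m$ and $v=X^{m'}\rho$, the difference is $(X+h)^{m+m'}Q_\rho$. This proves the claim.

Apply (2.1) to $(\Gamma'\tau,\Gamma'\sigma)$ and to $(\Gamma^{-1}\tau,\Gamma^{-1}\sigma)$. This shows that $\Gamma\Gamma'$ and $\Gamma^{-1}$ satisfy the third relation of (1.2), with polynomials of the right degree. The first two relations are immediate. ▷

### 2.2 – Combs and the structure of Bailleul and Moench

Set $I_bu=\mathcal P(u,\Xi_b)$, and consider its iterated commutators with $X$,
$$
I_b^\ell=\sum_{k\le\ell}\binom\ell k(-X)^{\ell-k}I_bX^k .
$$
For $\boldsymbol\ell=(\ell_a,\dots,\ell_{b-1})$, define
$$
[\![a,b]\!]_{\boldsymbol\ell}=I_b^{\ell_{b-1}}\cdots I_{a+1}^{\ell_a}\,\Xi_a .
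$$
This is the comb with multi-indices $\boldsymbol\ell$, plus combs in which part of these multi-indices has moved towards the root. By triangularity, the $X^m[\![a,b]\!]_{\boldsymbol\ell}$ with $a\le b$ and the monomials form a basis of $T_{\rm comb}$.

For $u$ in the span of the trees,
$$
\mathsf\Pi(I_b^\ell u)(y)=\sum_{j\ge1}S_{j-1}\big((\cdot-y)^\ell\,\mathsf\Pi u\big)(y)\,\Delta_jf_b(y).
$$
So $\mathsf\Pi[\![a,b]\!]_{\boldsymbol\ell}$ is the weighted iterated paraproduct $\mathsf P_{\boldsymbol\ell}(f_a,\dots,f_b)$ of [3].

**7 – Proposition.** *For each $\Gamma\in G$ there are numbers $\mathsf g^k([\![a,c]\!]_{\boldsymbol\ell})$, vanishing unless $|k|<|[\![a,c]\!]_{\boldsymbol\ell}|$, such that*
$$
\Gamma[\![a,b]\!]_{\boldsymbol\ell}=[\![a,b]\!]_{\boldsymbol\ell}+\sum_k\mathsf g^k([\![a,b]\!]_{\boldsymbol\ell})\frac{X^k}{k!}+\sum_{\substack{a\le c<b\\ \ell_c=0}}\sum_k\mathsf g^k([\![a,c]\!]_{\boldsymbol\ell})\sum_{m,\boldsymbol m}\frac{X^m[\![c+1,b]\!]_{\boldsymbol\ell+\boldsymbol m}}{m!\,\boldsymbol m!}.\tag{2.2}
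$$
*The last sum runs over $m+m_{c+1}+\dots+m_{b-1}=k$, and $\boldsymbol\ell$ is restricted to the relevant interval in each symbol.*

***Proof –*** By (2.1), $\Gamma I_b-I_b\Gamma$ takes polynomial values. So does $\Gamma I_b^\ell-I_b^\ell\Gamma$, because the shift $h$ cancels in a commutator with $X$. Hence
$$
\Gamma[\![a,b]\!]_{\boldsymbol\ell}=I_b^{\ell_{b-1}}\Gamma[\![a,b-1]\!]_{\boldsymbol\ell}+\sum_k\mathsf g^k([\![a,b]\!]_{\boldsymbol\ell})\frac{X^k}{k!}
$$
for some coefficients. The restriction on $k$ holds because $\Gamma-\mathrm{Id}$ lowers degrees. Iterate this relation, using
$$
I_b^\ell X^k\mathbf 1=\mathbf 1_{\ell=0}\,X^k\Xi_b,\qquad I_b^\ell\frac{X^k}{k!}=\sum_{m+m'=k}\frac{X^mI_b^{\ell+m'}}{m!\,m'!}.
$$
This gives (2.2). ▷

Formula (2.2) is the action $(\mathrm{Id}\otimes\mathsf g)\Delta$ of [3], with
$$
\mathsf g^k([\![a,c]\!]_{\boldsymbol\ell})=\sum_{\boldsymbol k}\binom k{\boldsymbol k}\,\mathsf g([\![a,c]\!]^{\boldsymbol k}_{\boldsymbol\ell}).
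$$
The finer symbols $[\![a,b]\!]^{\boldsymbol k}_{\boldsymbol\ell}$ of [3] need no separate treatment. Their values are by definition those of $[\![a,b]\!]^{\boldsymbol0}_{\boldsymbol\ell}$ for the data $\partial^{k_j}f_j$ with exponents $\alpha_j-|k_j|$. These exponents satisfy (B) if $\alpha$ does.

## 3 – Scale-dependent local expansions

This section proves Theorem 1. The only analytic ingredient is a summation lemma, applied once at each vertex of a tree.

### 3.1 – Summing dyadic blocks around a point

**8 – Lemma.** *Fix $x\in\mathbb R^d$, $i\in\mathbb N$, $s\in\mathbb R$ and $M'\ge0$. Let $\epsilon>0$ satisfy $\epsilon<|s-\mu|$ for every integer $\mu\ne s$, and set $w_j=2^{\epsilon|j-i|}$. Let $U_j$, $j\geq0$, have spectrum in $\{|\xi|\le4\cdot2^j\}$, and also in $\{|\xi|\ge2^j/12\}$ when $j\ge1$. Assume that*
$$
|U_j(y)|\le A\,2^{-js}w_j\,(1+2^j|y-x|)^{M'}.
$$
*Set*
$$
c_k=\sum_{j\ge0}\partial^kU_j(x)\ \text{ if }|k|<s,\qquad c_k=\sum_{0\le j<i}\partial^kU_j(x)\ \text{ if }|k|=s.\tag{3.1}
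$$
*Then $|c_k|\lesssim Aw_0$, and there is an integer $N=N(s,M')$ such that*
$$
V=\sum_{j\ge0}U_j-\sum_{|k|\le s}c_k\frac{(\cdot-x)^k}{k!}
$$
*satisfies $|\langle V,\varphi_x^{2^{-t}}\rangle|\lesssim A\,2^{-ts}w_t\|\varphi\|_N$ for all $t\in\mathbb N$.*

***Proof –*** Take $A=1$ and $\|\varphi\|_N\le1$, with $N$ large. For $\psi\in C_c^\infty$, the function $\psi(2^{-j}D)U_j$ obeys the same bound as $U_j$ up to a constant, because the kernel of $\psi(D)$ decays rapidly. In particular,
$$
|\partial^kU_j(y)|\lesssim2^{j(|k|-s)}w_j\,(1+2^j|y-x|)^{M'}.\tag{3.2}
$$
We will use repeatedly that $w_j\le2^{\epsilon|j-t|}w_t$. With $t=0$ this gives $|c_k|\lesssim w_0$ for $|k|<s$. For $|k|=s$ we use $\sum_{j<i}w_j\lesssim w_0$.

Let $\mathcal T^<$ and $\mathcal T^=$ denote the parts of the Taylor series at $x$ of degree $<s$ and of degree $s$. Then
$$
V=\sum_{j<t}(U_j-\mathcal T^<U_j-\mathcal T^=U_j)-\sum_{j\ge t}\mathcal T^<U_j+\Big(\sum_{j<t}-\sum_{j<i}\Big)\mathcal T^=U_j+\sum_{j\ge t}U_j .
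$$
We test the four terms against $\varphi_x^{2^{-t}}$.

*First term.* Let $\mu$ be the smallest element of $\mathbb N$ with $\mu>s$. Taylor's formula and (3.2) give the bound $2^{-t\mu}\sum_{j<t}2^{j(\mu-s)}w_j\lesssim2^{-ts}w_t$, since $\mu-s>\epsilon$.

*Second term.* It contributes at most a constant times $\sum_{|k|<s}2^{-t|k|}\sum_{j\ge t}2^{j(|k|-s)}w_j\lesssim2^{-ts}w_t$, since $s-|k|>\epsilon$.

*Third term.* It contributes at most a constant times $2^{-ts}\sum w_j$, summed over $j$ between $i$ and $t$. This geometric sum is $\lesssim w_t$.

*Fourth term.* Fix an integer $L>M'+|s|+\epsilon$. For $j\ge1$, the spectral assumption gives
$$
U_j=2^{-jL}\sum_{|m|=L}\partial^m\psi_m(2^{-j}D)U_j
$$
for some fixed $\psi_m\in C_c^\infty$. Integrating by parts, we get for $j\ge t$
$$
|\langle U_j,\varphi_x^{2^{-t}}\rangle|\lesssim2^{-(L-M')(j-t)}\,2^{-js}w_j .
$$
This also holds trivially for $j=t=0$. The sum over $j\ge t$ is $\lesssim2^{-ts}w_t$. ▷

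### 3.2 – Construction of the maps $F_{x,i}$

For a polynomial $Q$ and $g\in\mathcal S'$, one has $\mathsf P(g,Q)=0$ and $\mathsf P(Q,g)=Q\,(g-\Delta_0g)$. Comparing with (1.1) gives
$$
\mathsf\Pi\mathcal P(u,v)=\mathsf P(\mathsf\Pi u,\mathsf\Pi v)+(\mathsf\Pi\overline u)\,\Delta_0\mathsf\Pi(v-\overline v).\tag{3.3}
$$

Fix $x\in\Omega$ and $i\in\mathbb N$. We define $F=F_{x,i}$ by (1.2), with $h=-x$, by induction on the number of leaves. For $\rho=\Xi_a$, set $U_j=\Delta_jf_a$. For $\rho=\mathcal P(\tau,\sigma)$, set
$$
U_0=(\mathsf\Pi\overline{F\tau})\,\Delta_0\mathsf\Pi(F\sigma-\overline{F\sigma}),\qquad U_j=(S_{j-1}\mathsf\Pi F\tau)(\Delta_j\mathsf\Pi F\sigma)\quad(j\ge1).
$$
In both cases, define $c_k(\rho)$ by (3.1) with $s=|\rho|$, and set
$$
Q_\rho=-\sum_{|k|\le|\rho|}c_k(\rho)\frac{(X-x)^k}{k!}.
$$
By (3.3),
$$
\mathsf\Pi_{x,i}\rho=\sum_{j\ge0}U_j-\sum_{|k|\le|\rho|}c_k(\rho)\frac{(\cdot-x)^k}{k!},\qquad\mathsf\Pi_{x,i}(X^mu)=(\cdot-x)^m\,\mathsf\Pi_{x,i}u.\tag{3.4}
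$$
These formulas involve neither $\delta$ nor $M$. For $i=0$ the second sum in (3.1) is empty, so $F_{x,0}\in G$.

***Proof of Theorem 1(a) –*** Write $A_\tau=\prod_{a\in\tau}f_a^*(x,i)$. We prove (a) by induction, together with the convergence of the series defining $c_k(\rho)$ and the bound
$$
|c_k(\rho)|\lesssim2^{n(\rho)\delta i}A_\rho.\tag{3.5}
$$
The estimate (a) is clear for monomials. It passes from $\rho$ to $X^m\rho$ on replacing $\varphi(y)$ by $y^m\varphi(y)$.

For a bare tree $\rho$, it suffices to check the hypotheses of Lemma 8 with $s=|\rho|$, $\epsilon=n(\rho)\delta$ and $A\simeq A_\rho$. The condition on $\epsilon$ is (1.3), and the spectral conditions are clear. For $\rho=\Xi_a$, the bound on $U_j$ is the definition of $f_a^*$.

Let $\rho=\mathcal P(\tau,\sigma)$. Evaluating $S_{j-1}g$ or $\Delta_jg$ at $y$ amounts to testing $g$ against some $\varphi_x^{2^{-j}}$ with $\|\varphi\|_N\lesssim(1+2^j|y-x|)^N$. The induction hypothesis at scale $t=j$ therefore gives, for $j\ge1$,
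$$
|U_j(y)|\lesssim A_\tau A_\sigma\,2^{-j(|\tau|+|\sigma|)}\,2^{(n(\tau)+n(\sigma))\delta|j-i|}\,(1+2^j|y-x|)^{2N}.
$$
For $j=0$ we also use that, if $\tau=X^m\rho'$, then
$$
\mathsf\Pi\overline{F\tau}=-\sum_kc_k(\rho')\frac{(\cdot-x)^{m+k}}{k!},
$$
and likewise for $\sigma$. By (3.5), the same bound holds for $U_0$ after increasing $N$. Lemma 8 now gives (a) and (3.5) for $\rho$. ▷

### 3.3 – Changing the base point and the scale

***Proof of Theorem 1(b) and (c) –*** By Proposition 6, $\Gamma=F_{x,i}^{-1}F_{y,i'}$ belongs to $\widehat G$, with $h=x-y$. From now on $Q_\rho$ denotes the polynomials of $\Gamma$. Since $\mathsf\Pi_{x,i}\Gamma=\mathsf\Pi_{y,i'}$, every bare tree $\rho$ satisfies
$$
Q_\rho(\cdot-x)=\mathsf\Pi_{y,i'}\rho-\mathsf\Pi_{x,i}(\Gamma\rho-Q_\rho).\tag{3.6}
$$
Given $k$ with $|k|\le|\rho|$, choose $\varphi\in C_c^\infty(B(0,1))$ with $\int z^m\varphi(z)\,dz=\mathbf 1_{m=k}$ for all $|m|\le|\rho|$. Testing the left side of (3.6) against $\varphi_x^{2^{-t}}$ gives $2^{-t|k|}Q_{\rho,k}$.

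*(b)* We show by induction on $n(\rho)$ that
$$
|Q_{\rho,k}|\lesssim2^{-i(|\rho|-|k|)}\prod_{a\in\rho}\big(f_a^*(x,i)+f_a^*(y,i)\big).\tag{3.7}
$$
By Lemma 5, this implies (b).

Test (3.6) with $t=i$. Since $|x-y|\le2^{-i}$, we have $\varphi_x^{2^{-i}}=\widetilde\varphi_y^{\,2^{-i}}$ with $\|\widetilde\varphi\|_N\lesssim1$. Also $f_a^*(y,i')\le2^\delta f_a^*(y,i)$. So (a) bounds the first term on the right by $2^{-i|\rho|}$ times the product in (3.7).

By Lemma 5 and the induction hypothesis, the coefficient of each $\sigma$ in $\Gamma\rho-Q_\rho$ satisfies the bound (b). Applying (a) to $\sigma$ gives the same estimate for the second term. This proves (3.7).

*(c)* Take $y=x$, so that $h=0$, and let $i,i'$ be arbitrary. We show by induction that $Q_{\rho,k}=0$ for $|k|<|\rho|$. By Lemma 5, this implies (c).

The induction hypothesis makes $\Gamma\rho-Q_\rho$ homogeneous of degree $|\rho|$. So (3.6) and (a) give
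$$
2^{-t|k|}|Q_{\rho,k}|=O\big(2^{-t(|\rho|-n\delta)}\big)\quad\text{as }t\to\infty.
$$
By (1.3), this forces $Q_{\rho,k}=0$ when $|k|<|\rho|$. ▷

When the letters of $\tau$ are distinct, the construction shows that $\mathsf\Pi_{x,i}\tau$ is multilinear in $(f_a)_{a\in\tau}$. By (3.6), Lemma 5 and induction, $(F_{x,i}^{-1}F_{y,i'})_{\sigma\tau}$ is multilinear in $(f_a)_{a\in\tau\setminus\sigma}$.

***Proof of Corollary 2 –*** For one of the data $f$, with indices $(\alpha,p,q)$, set
$$
g_j(x)=2^{j\alpha}\sup_y\frac{|\Delta_jf(y)|}{(1+2^j|y-x|)^M}.
$$
Peetre's inequalities [14, Sections 1.4.1 and 1.6.2] state that

- $\|g_j\|_{L^p}\lesssim2^{j\alpha}\|\Delta_jf\|_{L^p}$ if $M>d/p$;
- $\|(g_j)\|_{L^p(\ell^q)}\lesssim\|(2^{j\alpha}\Delta_jf)\|_{L^p(\ell^q)}=\|f\|_{F^\alpha_{p,q}}$ if $p<\infty$ and $M>d/\min(p,q)$.

With $u=\min(1,p,q)$, we have $f^*(x,i)^u\le\sum_j2^{-u\delta|j-i|}g_j(x)^u$. The inequalities of Minkowski and Young then bound $f^*$ in $\ell^q(L^p)$ by the Besov norm of $f$, and in $L^p(\ell^q)$ by its Triebel–Lizorkin norm. The corollary follows from Theorem 1(a) with $t=i$, Theorem 1(b) and Hölder's inequality. ▷

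## 4 – The logarithmic loss

The upper bound comes from composing the changes of scale between $1$ and $2^{-i}$. For the lower bound, we place the letters removed by successive critical cuts in well separated frequency windows.

### 4.1 – The upper bound

***Proof of Theorem 3(a) –*** Set $A_a(x)=\|f_a^*(x,\cdot)\|_{\ell^{q_a}}$, so that $A_a(x)\lesssim\|f_a\|$. Write
$$
W_{x,i}=F_{x,i}^{-1}F_x=(\mathrm{Id}+Y_{i-1})\cdots(\mathrm{Id}+Y_0),\qquad Y_j=F_{x,j+1}^{-1}F_{x,j}-\mathrm{Id}.
$$
By Theorem 1(c), $(Y_j)_{\sigma\tau}$ vanishes unless $\sigma$ is reached from $\tau$ by a nonempty sequence of critical cuts. In that case, Theorem 1(b) and Hölder's inequality give
$$
\sum_{j<i}|(Y_j)_{\sigma\tau}|\lesssim(1+i)^{\left(1-\sum_{a\in\tau\setminus\sigma}1/q_a\right)_+}\prod_{a\in\tau\setminus\sigma}A_a(x).
$$
This exponent is at most the weight of the first cut, hence at most the weight of the sequence.

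Expand the product defining $W_{x,i}$. Each $Y_j$ removes a leaf, so only products of at most $n$ factors survive. We obtain
$$
|(W_{x,i})_{\sigma\tau}|\lesssim(1+i)^{\kappa(\tau,\sigma)}\prod_{a\in\tau\setminus\sigma}A_a(x),\tag{4.1}
$$
where $\kappa(\tau,\sigma)$ is the largest weight of a sequence of critical cuts from $\tau$ to $\sigma$. The same argument applies to $W_{x,i}^{-1}$. Both maps preserve degrees.

Since $\mathsf\Pi_x=\mathsf\Pi_{x,i}W_{x,i}$, Theorem 1(a) yields
$$
|\langle\mathsf\Pi_x\tau,\varphi_x^{2^{-i}}\rangle|\lesssim2^{-i|\tau|}(1+i)^{\kappa(\tau)}\|\varphi\|_N\prod_{a\in\tau}A_a(x).\tag{4.2}
$$
Note that (4.2) holds for any data with finite $A_a(x)$. Non-dyadic scales follow by dilating $\varphi$.

Finally, choose $i$ with $2^{-i-1}<|x-y|\le2^{-i}$, and write
$$
\Gamma_{xy}=W_{x,i}^{-1}\,(F_{x,i}^{-1}F_{y,i})\,W_{y,i}.
$$
The bound on $\Gamma_{xy}$ follows from (4.1) and Theorem 1(b), by concatenating the three sequences of moves. ▷

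### 4.2 – Trees evaluated on exponential polynomials

In Sections 4.2 and 4.3, the base point is $0$ and all trees have distinct letters. We write $\mathsf\Pi_0\tau[f]$ to display the data. By multilinearity we may use complex data, and we may evaluate $\mathsf\Pi_0\tau$ on finite formal sums $\Phi$ of tuples.

Let $e_\xi(y)=\exp(\mathrm i\,\xi\cdot y)$. An *exponential polynomial* is a finite linear combination of functions $y^me_\xi$, and the vectors $\xi$ are its frequencies. One has
$$
\mathsf P(y^me_\xi,y^{m'}e_\eta)=(-\mathrm i\partial_\xi)^m(-\mathrm i\partial_\eta)^{m'}\big(\theta(\xi,\eta)\,e_{\xi+\eta}\big),\tag{4.3}
$$
where $\theta(\xi,\eta)=\sum_{j\ge1}\chi(2^{1-j}\xi)\big(\chi(2^{-j-1}\eta)-\chi(2^{-j}\eta)\big)$. The support properties of $\chi$ give
$$
\begin{aligned}
&\theta(\xi,\eta)=0&&\text{if }|\xi|>\tfrac89|\eta|,\\
&\theta(\xi,\eta)=1&&\text{if }|\eta|\ge3\text{ and }|\xi|\le\tfrac18|\eta|,\\
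&\theta(2\xi,2\eta)=\theta(\xi,\eta)&&\text{if }|\eta|\ge3.
\end{aligned}\tag{4.4}
$$

Let $\mathcal E$ be the span of the $e_\xi$ with $|\xi|>9^n$. Let $R^s$ be the operator that subtracts the Taylor polynomial at $0$ of degree $<s$. For $r\in\mathbb N$, let $\Lambda_r$ act on data by $f_a\mapsto2^{-r\alpha_a}f_a(2^r\cdot)$.

**9 – Lemma.** *Suppose that the data of a tree are exponential polynomials, and that those attached to right children have frequencies of modulus $>9^n$. Then, for its subtrees,*
$$
\mathsf\Pi_0\Xi_a=R^{\alpha_a}f_a,\qquad\mathsf\Pi_0\mathcal P(\tau,\sigma)=R^{|\tau|+|\sigma|}\,\mathsf P(\mathsf\Pi_0\tau,\mathsf\Pi_0\sigma).\tag{4.5}
$$
*If the last leaf of a bare subtree $\rho$ has frequencies of modulus $>9^n$, then $\mathsf\Pi_0\rho=R^{|\rho|}U$, where $U$ is an exponential polynomial with frequencies of modulus $>9^{n+1-n(\rho)}\ge9$. For data in $\mathcal E$,*
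$$
\mathsf\Pi_0\tau[\Lambda_rf]=2^{-r|\tau|}\,\mathsf\Pi_0\tau[f](2^r\cdot).\tag{4.6}
$$

***Proof –*** We argue by induction. Only finitely many $U_j$ in (3.4) are nonzero, so $\mathsf\Pi_0\rho=R^{|\rho|}U$ with $U=\sum_jU_j$.

Let $\rho=\mathcal P(\tau,X^m\rho')$, and let $U'$ be the function attached to $\rho'$. The term $U_0$ contains the factor $\Delta_0(y^mU')=0$. Hence $U=\mathsf P(\mathsf\Pi_0\tau,y^mU')$, which gives (4.5).

By (4.4), the frequencies of $U$ have the form $\xi+\eta$, where $\eta$ is a frequency of $U'$ and $|\xi+\eta|\ge|\eta|/9$. This gives the second assertion. Finally, (4.6) follows from (4.5) and the last line of (4.4). ▷

The next lemma rules out hidden cancellations.

**10 – Lemma.** *Let $\rho$ be a bare tree and $|k|\ge|\rho|$. There is a finite sum $\Phi$ of tuples in $\mathcal E$ such that*
$$
\mathsf\Pi_0\rho[\Phi](y)=y^k+O(|y|^{|k|+1})\quad\text{as }y\to0.
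$$

***Proof –*** The derivatives of $\mathsf\Pi_0\rho[f]$ of order $<|\rho|$ vanish at $0$. Let $H$ be a polynomial whose monomials have degrees in $[|\rho|,|k|]$, and suppose that
$$
\big(H(D)\,\mathsf\Pi_0\rho[f]\big)(0)=0\tag{4.7}
$$
for all data in $\mathcal E$. By finite-dimensional duality, it suffices to show that $H=0$. For $\rho=\Xi_a$, this follows by taking $f_a=e_\xi$.

Let $\rho=\mathcal P(\tau,\sigma)$. Choose an integer $L$ larger than $|k|$ and than the degrees of all subtrees of $\rho$. Take $f_a=e_{\xi_a}$ in (4.7) and differentiate in the $\xi_a$. By (4.3) and (4.5), the identity (4.7) also holds for $f_a=y_1^Le_{\xi_a}$.

Within $\tau$, and separately within $\sigma$, let $|\xi_a|$ grow by a factor at least $100$ from each leaf to the next. By (4.4), every paraproduct inside $\tau$ and $\sigma$ is then an ordinary product. By the choice of $L$, all the Taylor subtractions there vanish. So
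$$
\mathsf\Pi_0\tau=y^me_\xi,\qquad\mathsf\Pi_0\sigma=y^{m'}e_\eta,
$$
for fixed $m,m'$ with $|m|,|m'|\ge L>\deg H$. By varying the last frequency of each tree, we reach all $\xi,\eta$ of modulus larger than some $C_0\ge1$.

Set $Z(\xi,\eta)=\theta(\xi,\eta)H(\xi+\eta)$. Since $H(D)$ annihilates polynomials of degree $<|\rho|$, (4.7) and (4.3) give
$$
\partial_\xi^m\partial_\eta^{m'}Z=0\quad\text{for }|\xi|,|\eta|>C_0.
$$

Let $|\eta|>8C_0$. This identity then also holds for $|\xi|\le C_0$, because $\theta=1$ near such points and $\partial^mH=0$. A compactly supported function annihilated by $\partial^m$ is zero. Hence $\partial_\eta^{m'}Z(\xi,\eta)=0$ for all $\xi$ and all $|\eta|>8C_0$.

Now fix $|\xi|>8C_0$. The function $Z(\xi,\cdot)$ vanishes near $\{|\eta|\le8C_0\}$, so $\partial_\eta^{m'}Z(\xi,\cdot)=0$ everywhere. Therefore $H(\xi+\cdot)-Z(\xi,\cdot)$ is annihilated by $\partial^{m'}$. It has compact support by (4.4), so it is zero. Thus $H$ vanishes near $\xi$, and $H=0$. ▷

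**11 – Lemma.** *Let $\tau'$ be obtained from $\tau$ by a critical cut $(\rho,k)$, and let $\Phi$ be given by Lemma 10. Fix $\varphi\in C_c^\infty$. Let $0\le r\le r'\le i$, and let $(f_a)_{a\in\tau'}$ be elements of $\mathcal E$ with frequencies of modulus $>2^{r'}9^n$. Then*
$$
\big|\big\langle\mathsf\Pi_0\tau[\Lambda_r\Phi,f]-\mathsf\Pi_0\tau'[f],\varphi_0^{2^{-i}}\big\rangle\big|\lesssim2^{-\delta(r'-r)}(1+i)^n\,2^{-i|\tau|}\prod_{a\in\tau'}\|f_a\|.
$$

***Proof –*** By (4.6), we have $\mathsf\Pi_0\rho[\Lambda_r\Phi]=y^k+g$, where $g=2^{-r|k|}E(2^r\cdot)$. The function $E$ is fixed and is $O(|y|^{|k|+1})$ at $0$. By Lemma 9, it is the sum of a polynomial of degree at most $|k|$ and an exponential polynomial with frequencies of modulus $>9$.

If the cut is at the root, the difference to estimate is a monomial times $g$. Its pairing with $\varphi_0^{2^{-i}}$ is $O(2^{r-i}2^{-i|\tau|})$, which suffices.

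Otherwise, $\rho$ sits in a subtree $\mathcal P(X^m\rho,\sigma)$. By (4.5), $\mathsf\Pi_0\tau$ is a linear function of $\mathsf\Pi_0\rho$. We treat $y^k$ and $g$ separately.

*Contribution of $y^k$.* Write $\sigma=X^{m'}\rho'$ and $\mathsf\Pi_0\rho'=R^{|\rho'|}U'$, as in Lemma 9. The value obtained at the parent of $\rho$ is
$$
R^{|m|+|k|+|\sigma|}\big(y^{m+k+m'}U'\big)=y^{m+k}\,\mathsf\Pi_0\sigma.
$$
Degrees further up are unchanged, since the cut is critical. So this contribution is exactly $\mathsf\Pi_0\tau'[f]$.

*Contribution of $g$.* Replace $\rho$ by a single leaf carrying $g$, with exponent $|k|+\delta$. Lower the exponent of one letter $b$ of $\sigma$ by $\delta$. Then:

- the degrees of all ancestors of the new leaf are unchanged;
- the Taylor subtractions inside $\sigma$ are unchanged, by (1.3);
- $R^{|k|+\delta}g=g$.

By Lemma 9, the contribution of $g$ is therefore the value of $\mathsf\Pi_0$ on the new tree, for the new exponents. We apply (4.2) to it, with all $q_a=\infty$ and $M$ large. The logarithmic exponent is at most $n$.

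It remains to bound the maximal functions for the new exponents. The block $\Delta_0g$ is a polynomial of degree at most $|k|$ with bounded coefficients. For $j\ge1$, the block $\Delta_jg$ vanishes unless $|j-r|\lesssim1$, and it is bounded by $C2^{-r|k|}(1+2^r|y|)^M$. So $\sup_ig^*(0,i)\lesssim2^{\delta r}$. Since $\Delta_jf_b=0$ for $j\le r'$, we also have $\sup_if_b^*(0,i)\lesssim2^{-\delta r'}\|f_b\|$. The result follows. ▷

### 4.3 – The lower bound

***Proof of Theorem 3(b) –*** Let $\tau=\tau_0\to\dots\to\tau_\nu$ be a sequence of critical cuts $(\rho_e,k_e)$ whose weights $\omega_e$ add up to $\kappa(\tau)$. All the $\tau_e$ have degree $|\tau|$. Set
$$
K=\lfloor i/(2\nu+1)\rfloor,\qquad r_e=i-2(\nu-e)K.
$$
We prove the following by downward induction on $e$, for $i$ large.

$(\mathrm H_e)$ *There are $(f_a)_{a\in\tau_e}$ in $\mathcal E$, with norms $\lesssim1$ and frequencies of modulus $>2^{r_e}9^n$, such that*
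$$
\big|\langle\mathsf\Pi_0\tau_e[f],\varphi_0^{2^{-i}}\rangle\big|\gtrsim2^{-i|\tau|}K^{\omega_{e+1}+\dots+\omega_\nu}.
$$

*The case $e=\nu$.* There is a tuple $\phi$ in $\mathcal E$ with $\mathsf\Pi_0\tau_\nu[\phi]\ne0$. This is trivial if $\tau_\nu$ is a monomial, and follows from Lemma 10 otherwise. This function is analytic, so it has a nonzero pairing with some real $\varphi\in C_c^\infty(B(0,1))$. By (4.6), the data $\Lambda_i\phi$ satisfy $(\mathrm H_\nu)$.

*From $e$ to $e-1$.* Let $f$ satisfy $(\mathrm H_e)$, and let $\Phi$ be given by Lemma 10 for $(\rho_e,k_e)$. Set $J=\{r_{e-1},\dots,r_{e-1}+K-1\}$ if $\omega_e>0$, and $J=\{r_{e-1}\}$ otherwise.

For $r\in J$ and $r'=r_e$, the error in Lemma 11 is $O(2^{-\delta K}i^n2^{-i|\tau|})=o(2^{-i|\tau|})$. Hence
$$
\Big|\sum_{r\in J}\big\langle\mathsf\Pi_0\tau_{e-1}[\Lambda_r\Phi,f],\varphi_0^{2^{-i}}\big\rangle\Big|\gtrsim|J|\,2^{-i|\tau|}K^{\omega_{e+1}+\dots+\omega_\nu}.\tag{4.8}
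$$
Since $\Phi$ is a fixed finite sum, (4.8) still holds with $\Phi$ replaced by one of its tuples $(\phi_a)_{a\in\rho_e}$.

For each $r\in J$ independently, choose signs $(\varepsilon_{a,r})_{a\in\rho_e}$ uniformly among those with product $1$. Set
$$
g_a=\sum_{r\in J}\varepsilon_{a,r}\,2^{-r\alpha_a}\phi_a(2^r\cdot).
$$
The expectation of $\prod_a\varepsilon_{a,r(a)}$ is $1$ if all the indices $r(a)$ are equal, and $0$ otherwise. So the sum in (4.8) is the expectation of $\langle\mathsf\Pi_0\tau_{e-1}[g,f],\varphi_0^{2^{-i}}\rangle$. Some choice of signs therefore achieves the lower bound (4.8).

Each term of $g_a$ occupies only the dyadic blocks with $|j-r|\lesssim1$, so $\|g_a\|\lesssim|J|^{1/q_a}$. Dividing each $g_a$ by $|J|^{1/q_a}$ turns the factor $|J|$ in (4.8) into $K^{\omega_e}$. This proves $(\mathrm H_{e-1})$.

The statement $(\mathrm H_0)$ is the claim, after normalising the data. Real data are obtained by expanding into real and imaginary parts. ▷

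### 4.4 – Proof of Theorem 4

We first show that the coefficients of a model are forced. Let $\Gamma$ act on $T_{\rm comb}$ by (2.2), with arbitrary coefficients $\mathsf g^k$, and by $\Gamma(X^mu)=(X+x)^m\Gamma u$. Suppose that $\mathsf\Pi'=\mathsf\Pi\Gamma^{-1}$ satisfies
$$
\langle\mathsf\Pi'\tau,\varphi_x^\lambda\rangle=O(\lambda^{|\tau|})
$$
for all combs $\tau$ and all $\varphi\in C_c^\infty(B(0,1))$. We claim that $\Gamma=F_x^{-1}$ and $\mathsf\Pi'=\mathsf\Pi_x$ on $T_{\rm comb}$.

Indeed, $F_x^{-1}$ also has the form (2.2), with some coefficients $\mathsf g_x^k$, and $\mathsf\Pi'\Gamma=\mathsf\Pi_xF_x^{-1}$. By induction on $b-a$, for $v=[\![a,b]\!]_{\boldsymbol\ell}$ we get
$$
\mathsf\Pi'v-\mathsf\Pi_xv=\sum_{|k|<|v|}\big(\mathsf g_x^k(v)-\mathsf g^k(v)\big)\frac{(\cdot-x)^k}{k!}.
$$
By Theorem 1(a), the left side is $O(\lambda^{|v|-n\delta})$ at scale $\lambda$. By (1.3), the polynomial on the right vanishes. This proves the claim.

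Next, the set of combs and monomials is stable under moves. A bare subtree of a comb is either some $\Xi_a$, or a bare comb on letters $a,\dots,b$ with $a<b$. In the second case its degree can be any element of $\alpha_a+\dots+\alpha_b+\mathbb N$. So (B) holds if and only if $\kappa$ vanishes on all combs, and then $\kappa^+$ vanishes on them too.

*(a)* Under (B), Theorem 3(a) and Lemma 13 show that $(\mathsf\Pi_x,\Gamma_{xy})$ is a model. It is locally Lipschitz in the data by multilinearity. The uniqueness just proved identifies it with the model of [3] when that model is defined.

*(b)* If (B) fails, some comb $\tau$ has $\kappa(\tau)>0$. Consider the continuous multilinear forms
$$
f\mapsto2^{i|\tau|}\langle\mathsf\Pi_0\tau[f],\varphi_0^{2^{-i}}\rangle
$$
on the product of the closures of the smooth functions. By Theorem 3(b), their norms are unbounded. By the multilinear Banach–Steinhaus theorem, they are unbounded at a single tuple $f$. For this tuple $\mathsf\Pi_0$ violates the model bound, and by uniqueness so does every other choice of coefficients. ▷

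## 5 – Application to paracontrolled systems

We now extend the lifting result of [3, Theorem 2], whose proof there relies on Assumption (A). As in [3], we treat the remainders as extra letters.

Let $\mathcal L$ be a finite alphabet, with reference distributions $[l]\in B^{|l|}_{\infty,q_l}$. Let $\mathcal U$ be a finite set of words, containing the empty word and stable under taking prefixes. The size $|w|$ of a word is the sum of the sizes of its letters. For $\gamma>0$, consider a system
$$
u_w=\sum_{l\,:\,wl\in\mathcal U}\mathsf P(u_{wl},[l])+u_w^\sharp,\qquad u_w^\sharp\in B^{\gamma-|w|}_{\infty,q_w}\qquad(w\in\mathcal U).
$$

**12 – Corollary.** *Assume that, for each $w=l_1\dots l_c\in\mathcal U$, the indices of the tuple $(u_w^\sharp,[l_c],\dots,[l_1])$ satisfy (B). Then $u_\emptyset$ is the reconstruction of a modelled distribution of regularity $\gamma$, over a model built from the $[l]$ alone. If all the indices $q$ equal $1$, no condition on the exponents is needed.*

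***Proof –*** Take as letters the $[l]$ and the $u_w^\sharp$, with $n$ large enough. Let $\rho_w$ be the left-nested tree of the tuple $(u_w^\sharp,[l_c],\dots,[l_1])$, with all multi-indices zero. Set $\rho=\sum_w\rho_w$. Then $\rho$ has degree $\gamma$, and $u_\emptyset=\mathsf\Pi\rho$. By assumption, $\kappa^+(\rho_w)=0$.

Let $V$ be the span of the symbols reached from the $\rho_w$ by at least one move. The first move must be a cut, and it removes the first leaf. So $V$ involves only the letters of $\mathcal L$. It carries a model by Theorem 3(a) and Lemma 13.

Set $\boldsymbol u(x)=F_x^{-1}\rho-\rho$. This is an element of $V$ with components of degree $<\gamma$, and
$$
\boldsymbol u(x)-\Gamma_{xy}\boldsymbol u(y)=\Gamma_{xy}\rho-\rho,\qquad u_\emptyset-\mathsf\Pi_x\boldsymbol u(x)=\mathsf\Pi_x\rho .
$$
By Theorem 3(a), the first identity shows that $\boldsymbol u$ is a modelled distribution of regularity $\gamma$. The second shows that its reconstruction is $u_\emptyset$. ▷

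## A – Appendix: models and test functions

We follow [7]. Let $V\subset T$ be spanned by a subset of $\mathcal B$ that is stable under moves. Let $L\in\mathbb N$ satisfy $L+|\sigma|>0$ for all symbols $\sigma$ of $V$.

A *model* on $V$ consists of linear maps $\mathsf\Pi_x:V\to\mathcal S'$ and elements $\Gamma_{xy}\in G$ such that $\mathsf\Pi_x\Gamma_{xy}=\mathsf\Pi_y$, $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$, and
$$
|\langle\mathsf\Pi_x\tau,\varphi_x^\lambda\rangle|\lesssim\lambda^{|\tau|}\|\varphi\|_{C^L},\qquad|(\Gamma_{xy})_{\sigma\tau}|\lesssim|x-y|^{|\tau|-|\sigma|}.
$$
These bounds are required locally uniformly in $x,y$, for $\lambda\in(0,1]$ and $\varphi$ supported in the unit ball.

A *modelled distribution* of regularity $\gamma$ is a locally bounded map $\boldsymbol u:\mathbb R^d\to V_{<\gamma}$ such that the $\sigma$-component of $\boldsymbol u(x)-\Gamma_{xy}\boldsymbol u(y)$ is $O(|x-y|^{\gamma-|\sigma|})$. For $\gamma>0$, its *reconstruction* is the unique distribution $u$ such that $\langle u-\mathsf\Pi_x\boldsymbol u(x),\varphi_x^\lambda\rangle=O(\lambda^\gamma)$, locally uniformly in $x$.

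Our estimates use the stronger norm $\|\varphi\|_N$. The following standard argument shows that this makes no difference.

**13 – Lemma.** *If the bounds of Theorem 3(a) hold on $V$ without logarithms, then $(\mathsf\Pi_x,\Gamma_{xy})$ is a model on $V$.*

***Proof –*** The algebraic identities are clear. The bound on $\Gamma_{xy}$ extends from $|x-y|\le1$ to bounded sets by composition.

Take $i\ge1$ with $2^{-i}\simeq\lambda$, and write
$$
\mathsf\Pi_x\tau=S_i\mathsf\Pi_x\tau+\sum_{j\ge i}\Delta_j\mathsf\Pi_x\tau.
$$
The first term is $O(\lambda^{|\tau|})$ on $B(x,\lambda)$.

For the others, write $\Delta_j=2^{-jL}\sum_{|m|=L}\partial^m\psi_m(2^{-j}D)$ with $\psi_m\in C_c^\infty$. For $|y-x|\le\lambda$, the identity $\mathsf\Pi_x=\mathsf\Pi_y\Gamma_{yx}$ gives
$$
|\psi_m(2^{-j}D)\mathsf\Pi_x\tau(y)|\lesssim\sum_{|\sigma|\le|\tau|}\lambda^{|\tau|-|\sigma|}2^{-j|\sigma|},
$$
where $\sigma$ runs over the symbols of $V$. After integrating by parts, the $j$-th term contributes at most
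$$
C\|\varphi\|_{C^L}\,\lambda^{|\tau|}\sum_{|\sigma|\le|\tau|}(2^j\lambda)^{-L-|\sigma|}.
$$
Since $L+|\sigma|>0$, the sum over $j\ge i$ is $O(\|\varphi\|_{C^L}\lambda^{|\tau|})$. ▷

## References

[1] I. Bailleul and F. Bernicot, *High order paracontrolled calculus*. Forum Math. Sigma 7 (2019), e44.

[2] I. Bailleul and M. Hoshino, *Paracontrolled calculus and regularity structures I, II*. J. Math. Soc. Japan 73 (2021), 553–595; J. Éc. polytech. Math. 8 (2021), 1275–1328.

[3] I. Bailleul and N. Moench, *Local expansion properties of paracontrolled systems*. arXiv:2412.12670.

[4] J.-M. Bony, *Second microlocalization and propagation of singularities for semilinear hyperbolic equations*. In Hyperbolic Equations and Related Topics, Academic Press, 1986.

[5] Y. Bruned and N. Moench, *A general paracontrolled ansatz for singular SPDEs*. arXiv:2608.09700.

[6] S. Campanato, *Proprietà di una famiglia di spazi funzionali*. Ann. Scuola Norm. Sup. Pisa 18 (1964).

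[7] M. Hairer, *A theory of regularity structures*. Invent. Math. 198 (2014), 269–504.

[8] M. Hoshino, *Commutator estimates from a viewpoint of regularity structures*. RIMS Kôkyûroku Bessatsu B79 (2020), 179–197.

[9] M. Hoshino, *Iterated paraproducts and iterated commutator estimates in Besov spaces*. Adv. Stud. Pure Math. 87 (2021), 239–259.

[10] M. Hoshino, *A note on the Taylor estimates of iterated paraproducts*. arXiv:2409.10817.

[11] P. Linares, F. Otto, M. Tempelmayr and P. Tsatsoulis, *A diagram-free approach to the stochastic estimates in regularity structures*. Invent. Math. 237 (2024).

[12] Y. Meyer, *Wavelets, Vibrations and Scalings*. CRM Monograph Series 9, AMS, 1998.

[13] T. Tao, *Global regularity of wave maps I*. Int. Math. Res. Not. (2001).

[14] H. Triebel, *Theory of Function Spaces*. Birkhäuser, 1983.
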